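\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\WP}{\mathcal{WP}}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ov}{\overline}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hp}{\mathrm{H}^{\perp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{Span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Monge-Amp\`ere fibrations and the Gauss equation]{Curvature of the base of a Monge-Amp\`ere fibration via the Gauss equation}
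\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Wan and Wang, which shows that the generalized Weil-Petersson metric on the base of a Monge-Amp\`ere fibration is K\"ahler and computes its curvature. The complex structure of the fibers defines a local isometric immersion of the base into a vector space with a constant indefinite bilinear form. The K\"ahler property can be read off from the second derivatives of this immersion, and the curvature formula is its Gauss equation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The base of a family of compact complex manifolds often carries a natural K\"ahler metric with negative curvature properties. The model is the Weil-Petersson metric on Teichm\"uller space. L. Ahlfors \cite{A1,A2} proved that it is K\"ahler with negative holomorphic sectional curvature, and its curvature tensor was computed by A. Tromba \cite{Tromba} and S. Wolpert \cite{Wolpert}. For families of K\"ahler-Einstein manifolds, curvature formulas are due to Y.-T. Siu \cite{Siu} and G. Schumacher \cite{Sch}. In a local setting, D. Burns \cite{Burns} found a negative upper bound for the curvature along the leaves of a Monge-Amp\`ere foliation.

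In \cite{WW}, X. Wan and X. Wang studied \emph{Monge-Amp\`ere fibrations}, that is, relative K\"ahler fibrations $p:(\X,\omega)\to\B$ with $n$-dimensional fibers $X_t$ and $\omega^{n+1}=0$. Let $V_j$ be the horizontal lift of $\p/\p t^j$. The $L^2$ products of the tensors $\ka_j=(\bar\p V_j)|_{X_t}$ define the generalized Weil-Petersson metric $\omega_{\WP}$ on $\B$; see Section \ref{sec1} for the definitions. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thm}[{Wan-Wang \cite[Theorem 0.1]{WW}}]\label{main}
If $p:(\X,\omega)\to\B$ is a Monge-Amp\`ere fibration whose Kodaira-Spencer map is injective, then $\omega_{\WP}$ is a K\"ahler metric with curvature tensor
\begin{equation}\label{formula}
R_{j\bar kl\bar m}=-\langle\ov{\ka_m}\ka_j,\ov{\ka_l}\ka_k\rangle-\langle\ka_j\ov{\ka_m},\ka_k\ov{\ka_l}\rangle-\langle\Hp(L_{V_l}\ka_j),\Hp(L_{V_m}\ka_k)\rangle .
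\end{equation}
Here $L$ is the Lie derivative, and $\Hp$ projects $A^{0,1}(X_t,T_{X_t})$ orthogonally onto $\Span\{\ka_i\}^\perp$.
\end{thm}

Write $|X_t|=\int_{X_t}\omega^n/n!$. The Cauchy-Schwarz inequality turns \eqref{formula} into the following bounds.

\begin{cor}[{\cite[Corollary 0.2]{WW}}]\label{cor}
Under the same assumptions, all $\xi,\eta\in T_t\B$ satisfy
\[
R(\xi,\bar\xi,\eta,\bar\eta)\le-\frac{2}{n|X_t|}\,|\langle\xi,\eta\rangle_{\WP}|^2 .
\]
Hence the holomorphic sectional curvature and the Ricci curvature are at most $-2/(n|X_t|)$, and the scalar curvature is at most $-2\dim\B/(n|X_t|)$.
\end{cor}

Several approaches to these results are known. The proof in \cite[Section 2]{WW} takes the K\"ahler property from the fiber integral formula of Fujiki and Schumacher \cite{FS}, and computes two variations of the metric by the tensor calculus of \cite{Sch}. The earlier preprint \cite{WW0} uses a flat Higgs bundle of infinite rank. Its finite rank model is \cite{Wang}, where a formula of the same shape is obtained from the Chern curvature of an endomorphism bundle. B. Berndtsson proved the negativity results independently by means of holomorphic motions; see the footnote to \cite[Corollary 0.2]{WW}, and \cite{Bo}, which builds on the theorem of Burns. Finally, N. Smolentsev \cite{Smo} (see also \cite{DS}) computed in Cayley charts the curvature of the manifold of all compatible almost complex structures, in which $\B$ can be locally immersed.

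Our proof immerses $\B$ in a \emph{flat} space, so that there is no ambient connection or curvature to compute. Locally on $\B$, a Monge-Amp\`ere fibration is a family of complex structures $J_t$ on a fixed symplectic manifold $X$. We regard $F(t)=\frac12J_t$ as a point of the vector space of all endomorphism fields on $X$, with the indefinite form $\int_X\Tr(AB)\,\omega^n/n!$. Then $\p F/\p t^j=i\ka_j$, and $F$ is an isometric immersion. Differentiating the relations $J\ka_j=i\ka_j=-\ka_jJ$ once shows that the metric is K\"ahler and that the second fundamental form is
\[
\II_{j\bar m}=i[\ka_j,\ov{\ka_m}],\qquad \II_{jl}=i\,\Hp(L_{V_l}\ka_j).
\]
Formula \eqref{formula} is now the classical Gauss equation. The argument needs no fiber integral formula, no covariant derivative or integration by parts on the fibers, no Higgs bundle, and no chart on the space of complex structures.

The ingredients have their own history. The trivialization by the kernel of $\omega$ is standard \cite{BK,Don}; see also \cite[Section 1]{WW}. The trace pairing of variations of $J$ is used in \cite{Tromba,Smo,DS}. The map $F$ is modelled on the standard embedding $x\mapsto J_x$ of a Hermitian symmetric space into a Lie algebra, studied by D. Ferus \cite{Ferus}; see also \cite[Section 7]{BEFT}. What we add is the observation that the Gauss equation of $F$ yields all of Theorem \ref{main}. None of the works cited above is needed in the proof.

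The paper has three sections. Section \ref{sec1} contains the definitions and two standard lemmas. In Section \ref{sec2}, we prove Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec3} describes the immersion for the family of elliptic curves.

\section{Preliminaries}\label{sec1}

In this section, we fix the notation and recall, with proofs, the local trivialization of a Monge-Amp\`ere fibration and the Gauss equation. Repeated upper and lower indices are summed.

\subsection{Monge-Amp\`ere fibrations}

\begin{defn}
Let $p:\X\to\B$ be a proper holomorphic submersion with fibers $X_t$ of dimension $n$. Let $\omega$ be a smooth closed real $(1,1)$-form on $\X$ such that each $\omega_t:=\omega|_{X_t}$ is positive. We say that $p:(\X,\omega)\to\B$ is a \emph{Monge-Amp\`ere fibration} if $\omega^{n+1}=0$.
\end{defn}

A tangent vector is \emph{vertical} if $p_*$ kills it, and \emph{horizontal} if it is $\omega$-orthogonal to all vertical vectors. Since $\omega$ has type $(1,1)$ and $\omega_t>0$, the horizontal space is a complex complement of the vertical space. So in holomorphic coordinates $(t,\zeta)$ with $p(t,\zeta)=t$, the horizontal lift of $\p/\p t^j$ has the form
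\begin{equation}\label{Vj}
V_j=\frac{\p}{\p t^j}+v_j^\alpha\frac{\p}{\p\zeta^\alpha}.
\end{equation}
If $W$ is a vertical field, so is $[V_j,W]$. The Lie derivative of an endomorphism $A$ of the complexified vertical bundle is given by
\begin{equation}\label{Lie}
(L_{V_j}A)W=[V_j,AW]-A[V_j,W].
\end{equation}

\begin{lemma}\label{triv}
Let $p:(\X,\omega)\to\B$ be a Monge-Amp\`ere fibration, let $U\subset\B$ be a coordinate cube centered at $0$, and put $X=X_0$. There is a smooth trivialization $p^{-1}(U)\cong U\times X$ in which $V_j=\p/\p t^j$ and $\omega_t=\omega_0$ for all $t$.
\end{lemma}

\begin{proof}
As $\omega^n\ne0$ and $\omega^{n+1}=0$, the form $\omega$ has real rank $2n$. Its kernel lies in the horizontal space, and equals it by dimension. Let $V,V'$ be the horizontal lifts of two real coordinate fields. Then $L_V\omega=d(\iota_V\omega)=0$, and so
\[
\iota_{[V,V']}\omega=L_V(\iota_{V'}\omega)-\iota_{V'}L_V\omega=0 .
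\]
Thus $[V,V']$ is horizontal. It projects to zero, so it vanishes. The flows of these lifts therefore commute and preserve $\omega$. By properness they exist as long as their projections stay in $U$. Flowing out of $X_0$ gives the trivialization.
\end{proof}

From now on we work in this trivialization. The complex structures of the fibers become a smooth family $J=J_t$ on $X$, with Riemannian metrics $g(u,v)=\omega_0(u,Jv)$. We write $\p_j,\p_{\bar j}$ for the derivatives in $t^j,\bar t^j$ at a fixed point of $X$. In particular, $L_{V_j}A=\p_jA$.

\subsection{The generalized Weil-Petersson metric}

Let $\E$ be the vector space of smooth endomorphisms of the complexified tangent bundle of $X$, with the conjugation $\bar Au=\ov{A\bar u}$. For $A,B\in\E$, put
\[
Q(A,B)=\int_X\Tr(AB)\frac{\omega_0^n}{n!},\qquad
\langle A,B\rangle=Q(A,B^*),
\]
where $B^*$ is the pointwise adjoint for the Hermitian metric $g(u,\bar v)$. Thus $\langle\cdot,\cdot\rangle$ is the usual $L^2$ product of tensors on $X_t$. It depends on $t$, but the symmetric bilinear form $Q$ does not.

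A $T_{X_t}$-valued $(0,1)$-form is an endomorphism that kills $T_{X_t}$ and takes values in $T_{X_t}$. In other words,
\begin{equation}\label{type}
\A_t:=A^{0,1}(X_t,T_{X_t})=\{A\in\E: J_tA=iA=-AJ_t\}.
\end{equation}
Note that the product of any two elements of $\A_t$ is zero.

\begin{defn}
The \emph{$\omega$-Kodaira-Spencer tensors} are
\[
\ka_j=(\bar\p V_j)|_{X_t}=\frac{\p v_j^\alpha}{\p\bar\zeta^\beta}\,d\bar\zeta^\beta\otimes\frac{\p}{\p\zeta^\alpha}\in\A_t,
\]
and the \emph{generalized Weil-Petersson metric} is
\[
\omega_{\WP}=iG_{j\bar k}\,dt^j\wedge d\bar t^k,\qquad G_{j\bar k}=\langle\p_j,\p_k\rangle_{\WP}:=\langle\ka_j,\ka_k\rangle .
\]
\end{defn}

The Kodaira-Spencer map sends $\p_j$ to the class of $\ka_j$. If it is injective, then the $\ka_j$ are linearly independent on each fiber, so $(G_{j\bar k})>0$. We also write $G$ for the corresponding Riemannian metric, extended complex bilinearly, so that $G(\p_j,\p_{\bar k})=G_{j\bar k}$ and $G(\p_j,\p_k)=0$. Recall that $G$ is K\"ahler if and only if its Levi-Civita connection $\nabla$ preserves the fields of type $(1,0)$. In that case
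\begin{equation}\label{convention}
R_{j\bar kl\bar m}:=-\p_l\p_{\bar m}G_{j\bar k}+G^{p\bar q}\,\p_lG_{j\bar q}\,\p_{\bar m}G_{p\bar k}
=G([\nabla_l,\nabla_{\bar m}]\p_j,\p_{\bar k}).
\end{equation}

\subsection{The Gauss equation}

Let $F:U\to\E$ be real and jointly smooth on $U\times X$. The indices $a,b,c,e$ run over barred and unbarred values, and subscripts on $F$ denote derivatives. We call $F$ an \emph{isometric immersion} if $Q(F_a,F_b)=G(\p_a,\p_b)$. Then $Q$ is nondegenerate on the finite-dimensional space $\Span\{F_c\}$, so there is a unique decomposition
\begin{equation}\label{split}
F_{ab}=\Gamma_{ab}^cF_c+\II_{ab}
\end{equation}
in which $\II_{ab}$ is \emph{normal}, that is, $Q$-orthogonal to every $F_c$. The usual proof of the Gauss equation applies, although $\E$ has infinite dimension and $Q$ is indefinite.

\begin{lemma}[Gauss]\label{gauss}
For an isometric immersion $F$, one has $\nabla_a\p_b=\Gamma_{ab}^c\p_c$ and
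\[
G([\nabla_a,\nabla_b]\p_c,\p_e)=Q(\II_{bc},\II_{ae})-Q(\II_{ac},\II_{be}).
\]
\end{lemma}

\begin{proof}
By \eqref{split}, the connection with symbols $\Gamma$ satisfies $G(\nabla_b\p_c,\p_e)=Q(F_{bc},F_e)$. It is torsion-free because $F_{bc}=F_{cb}$, and metric by the Leibniz rule for $Q$. So it is the Levi-Civita connection, and
\begin{align*}
G(\nabla_a\nabla_b\p_c,\p_e)&=\p_aQ(F_{bc},F_e)-G(\nabla_b\p_c,\nabla_a\p_e)\\
&=Q(F_{abc},F_e)+Q(\II_{bc},\II_{ae}).
\end{align*}
Now exchange $a$ and $b$ and subtract.
\end{proof}

\section{Curvature of the generalized Weil-Petersson metric}\label{sec2}

In this section, $p:(\X,\omega)\to\B$ is a Monge-Amp\`ere fibration for which the $\ka_j$ are linearly independent on each fiber. We will apply Lemma \ref{gauss} to the map
\[
F:U\to\E,\qquad F(t)=\tfrac12J_t .
\]

We first compare $Q$ with the $L^2$ product. The expression $\omega_0(u,Fv)=\frac12g(u,v)$ is symmetric in $u,v$, and $\omega_0$ does not depend on $t$. Hence $\omega_0(u,Bv)$ is symmetric whenever $B$ is a linear combination of derivatives of $F$ at $t$. If such a $B$ lies in $\A_t$, it anticommutes with $J$, and so
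\[
g(Bu,v)=\omega_0(Bu,Jv)=-\omega_0(u,BJv)=\omega_0(u,JBv)=g(u,Bv).
\]
Replacing $v$ by $\bar v$, we get
\begin{equation}\label{adjoint}
B^*=\bar B,\qquad\text{and hence}\qquad Q(A,\bar B)=\langle A,B\rangle\quad\text{for all }A\in\E .
\end{equation}

\begin{prop}\label{first}
One has $F_j=i\ka_j$, and $F$ is an isometric immersion.
\end{prop}

\begin{proof}
By \eqref{Vj}, the field $[V_j,\p/\p\zeta^\alpha]$ has type $(1,0)$, so \eqref{Lie} shows that $L_{V_j}J$ kills $\p/\p\zeta^\alpha$. For $W=\p/\p\bar\zeta^\beta$ we have $[V_j,W]=-\ka_jW$, so
\[
(L_{V_j}J)W=(-i-J)[V_j,W]=2i\ka_jW .
\]
Thus $F_j=i\ka_j\in\A_t$. It follows that $Q(F_j,F_k)=0$, and \eqref{adjoint} gives $Q(F_j,F_{\bar k})=\langle\ka_j,\ka_k\rangle$.
\end{proof}

\begin{prop}\label{second}
The metric $\omega_{\WP}$ is K\"ahler, and
\[
\II_{j\bar m}=i[\ka_j,\ov{\ka_m}],\qquad \II_{jl}=i\,\Hp(L_{V_l}\ka_j).
\]
\end{prop}

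\begin{proof}
Apply $\p_{\bar m}$ to $JF_j=iF_j$, and apply $\p_j$ to the conjugate relation $JF_{\bar m}=-iF_{\bar m}$. Since $J=2F$, this gives
\[
2\ov{\ka_m}\ka_j+JF_{j\bar m}=iF_{j\bar m},\qquad
2\ka_j\ov{\ka_m}+JF_{j\bar m}=-iF_{j\bar m}.
\]
Subtracting, we find $F_{j\bar m}=i[\ka_j,\ov{\ka_m}]$. With respect to $T_{X_t}\oplus\ov{T_{X_t}}$ this endomorphism is block diagonal, while every $F_c$ is off-diagonal. So $\Tr(F_{j\bar m}F_c)=0$, and $F_{j\bar m}$ is normal. Hence $\II_{j\bar m}=F_{j\bar m}$ and $\nabla_{\bar m}\p_j=0$.

Next apply $\p_l$ to $JF_j=iF_j=-F_jJ$. Since $F_lF_j=F_jF_l=0$, we get
\[
JF_{jl}=iF_{jl}=-F_{jl}J .
\]
By \eqref{type}, $F_{jl}=iL_{V_l}\ka_j$ lies in $\A_t$. Put $N=\Hp F_{jl}\in\A_t$. Then $NF_k=0$, and $Q(N,F_{\bar k})=\langle N,F_k\rangle=0$ by \eqref{adjoint}. So $N$ is normal, while $F_{jl}-N$ is a combination of the $F_k$ with $k$ unbarred. Hence $\II_{jl}=N$, and $\nabla_l\p_j$ has type $(1,0)$.

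We have shown that $\nabla$ preserves the fields of type $(1,0)$, so the metric is K\"ahler.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The K\"ahler property is part of Proposition \ref{second}. By \eqref{convention} and Lemma \ref{gauss},
\[
R_{j\bar kl\bar m}=Q(\II_{j\bar m},\II_{l\bar k})-Q(\II_{jl},\ov{\II_{km}}).
\]
In the first term we use $\ka_j\ka_l=0=\ov{\ka_m}\,\ov{\ka_k}$, and then $\ka_k^*=\ov{\ka_k}$ and $\ka_l^*=\ov{\ka_l}$ from \eqref{adjoint}:
\begin{align*}
Q(\II_{j\bar m},\II_{l\bar k})&=-Q(\ov{\ka_m}\ka_j,\ov{\ka_k}\ka_l)-Q(\ka_j\ov{\ka_m},\ka_l\ov{\ka_k})\\
&=-\langle\ov{\ka_m}\ka_j,\ov{\ka_l}\ka_k\rangle-\langle\ka_j\ov{\ka_m},\ka_k\ov{\ka_l}\rangle .
\end{align*}
In the second term, $\II_{km}$ lies in $\A_t$ and is a linear combination of derivatives of $F$. So \eqref{adjoint} gives
\[
Q(\II_{jl},\ov{\II_{km}})=\langle\Hp(L_{V_l}\ka_j),\Hp(L_{V_m}\ka_k)\rangle .
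\]
This proves \eqref{formula}.
\end{proof}

\begin{rem}
The formula for $F_{j\bar m}$ says that $L_{\bar V_m}\ka_j=[\ka_j,\ov{\ka_m}]$. This is the Monge-Amp\`ere case of an identity of Schumacher \cite{Sch} which is used in \cite{WW}. Above, it comes from the equality of the mixed partial derivatives of $J$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\ka_\xi=\xi^j\ka_j$ and $\ka_\eta=\eta^j\ka_j$. By \eqref{formula},
\[
R(\xi,\bar\xi,\eta,\bar\eta)\le-\|\ov{\ka_\eta}\ka_\xi\|^2-\|\ka_\xi\ov{\ka_\eta}\|^2 .
\]
The two products are endomorphisms of $\ov{T_{X_t}}$ and of $T_{X_t}$ respectively. The identity of either bundle has squared norm $n|X_t|$, and the $L^2$ product of the endomorphism with this identity is $Q(\ka_\xi,\ov{\ka_\eta})=\langle\xi,\eta\rangle_{\WP}$. By the Cauchy-Schwarz inequality, both squared norms are at least $|\langle\xi,\eta\rangle_{\WP}|^2/(n|X_t|)$, which proves the first assertion. The other three follow by taking $\eta=\xi$, by summing over $\eta$ in an orthonormal basis, and by summing over both $\xi$ and $\eta$.
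\end{proof}

\section{An example: the family of elliptic curves}\label{sec3}

In this section, we identify $F$ for the family $X_t=\mathbb C/(\mathbb Z+t\mathbb Z)$ of \cite[Section 4.1]{WW}, where $t=\sigma+i\tau$ and $\tau>0$. Write $\zeta=x+ty$ with $x,y\in\mathbb R/\mathbb Z$. The form
\[
\omega=dx\wedge dy=\frac{i}{2\tau}\,(d\zeta-y\,dt)\wedge(d\bar\zeta-y\,d\bar t)
\]
makes this family a Monge-Amp\`ere fibration with $|X_t|=1$, and $(t,x,y)$ is a trivialization as in Lemma \ref{triv}. In the frame $\p/\p x,\p/\p y$,
\[
F(t)=\frac1{2\tau}\begin{pmatrix}-\sigma&-|t|^2\\1&\sigma\end{pmatrix}\in\mathfrak{sl}_2(\mathbb R).
\]
The form $Q$ has signature $(2,1)$ on $\mathfrak{sl}_2(\mathbb R)$, and $F$ parametrizes one sheet of the quadric $Q(A,A)=-\frac12$. So in this case our immersion is the hyperboloid model of the hyperbolic plane.

The horizontal lift of $\p/\p t$ is $\p/\p t+y\,\p/\p\zeta$, which gives $G_{t\bar t}=1/(4\tau^2)$. For the family of $n$-fold products $X_t^n$, the volume is still $1$ and $G_{t\bar t}=n/(4\tau^2)$. Its holomorphic sectional curvature is $-2/n$, so the constant in Corollary \ref{cor} is attained for every $n$.

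\end{document}
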